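\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\den}{\operatorname{den}}

\title{A short proof of density for polynomial-weighted expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\sum_{n\in S}p(n)b^{-n}$ is rational, where $b\ge2$ is an
integer, $p$ is a nonzero rational polynomial, and $S$ is an infinite set of
positive integers. Wang proved that, for fixed $0<\theta\le1$, the set $S$
then fills a fixed positive proportion of every interval $(N,N+W]$ with $N$
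large and $N^\theta\le W\le N$. This answered a question of Erd\H{o}s. We give
a short, self-contained proof of the full theorem. One interpolation lemma
approximates the unweighted tails of the series by fractions, and a binomial
estimate and a greedy covering finish the argument. The proportion obtained is
$\gg_{b,p,\theta}1/\log(2Q)$, where $Q$ is the part prime to $b$ of the
denominator of the normalized sum. This order in $Q$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the set of positive integers and $\den(r)$ for the reduced
denominator of $r\in\Q$. If $b\ge2$ is an integer, $S\subseteq\N$ is infinite,
and $\sum_{n\in S}b^{-n}$ is rational, then $S$ is eventually periodic and so
has positive density. Once the terms are weighted by a nonconstant polynomial
$p$, the coefficients of
\[
 \sum_{n\in S}p(n)b^{-n}
\]
are no longer digits, and this reasoning is unavailable. Wang~\cite{Wang}
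showed that the density conclusion nevertheless survives, even in short
intervals. Our purpose is to give a simpler proof of that theorem.

The starting point is classical: if a series of this kind is rational, its
rescaled tails are integers. Erd\H{o}s and Straus~\cite{ErdosStraus} used this
principle for Cantor series. For recent irrationality criteria for sparse
series in a fixed base, see Kaneko, Suzuki and Tachiya~\cite{KST}.

The case $b=2$, $p(x)=x$ goes back to a question of Erd\H{o}s, recorded
in~\cite{ErdosGraham}: is $\sum_ja_j2^{-a_j}$ irrational for every increasing
sequence of positive integers with $a_j/j\to\infty$? An affirmative answer was
obtained by Erd\H{o}s~\cite{Erdos1981} for sequences whose gaps tend to
infinity, and by Borwein and Loring~\cite{BorweinLoring} for those with
$(a_{j+1}-a_j)/\log a_{j+1}$ unbounded. Wang's theorem gives it in general.

The only earlier proof of the theorem that we know is Wang's. It places the
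integer tails, or carries, on exact polynomial graphs and transports those
graphs along $S$. The transported leading coefficient may leave its admissible
range, which leads to separate interior and exterior counts. The interior count
in turn needs an invariant denominator, a block decomposition, and a
coalescence lemma for graphs.

These steps can be avoided by studying the \emph{unweighted} tail $\alpha_n$ of
the series, one position $n$ at a time. If the long word of $\mathbf1_S$ that
follows $n$ occurs more than $\deg p$ times in the window, interpolation shows
that $\alpha_n$ is very close to a fraction, say of denominator $q$. The same
interpolation shows that the proportion of positions sharing this fraction is
bounded by a negative power of $q$. The first $2\log_bq+O(1)$ letters after $n$
identify the fraction, and we take them as the \emph{label} of $n$. Thus the
frequency of a label is exponentially small in its length. Words with few ones
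are then too scarce to label most positions, and the other labels supply the
required elements of $S$.

Several ingredients come from~\cite{Wang}: the carries and their gap bound
(Lemma~2.1 there), interpolation at the occurrences of a word (Lemma~2.4), the
identification of a fraction by a short word (Lemma~3.2), and the comparison of
a Vandermonde spacing bound with the number of sparse words (Lemma~3.3 and
Proposition~3.5). What is new is their application to approximations of
$\alpha_n$, and the resulting labelling. Divided differences are also a
standard tool for integer points near a curve~\cite{HuxleySargos}, and our use
of the spacing of fractions parallels the count of rationals in a Cantor
set~\cite[Theorem~4.1]{Schleischitz}. The final covering is the one familiar
from proofs of the ergodic theorem, as in~\cite{KatznelsonWeiss}. No result of
these papers is assumed. Section~2 contains two short lemmas; Section~3
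constructs the labels and counts them.

\begin{theorem}[Wang's window density theorem]\label{thm:main}
Suppose that $b\ge2$ is an integer, $0\ne p\in\Q[x]$, and $S$ is an infinite
subset of $\N$ with
\[
 \eta=\sum_{n\in S}p(n)b^{-n}\in\Q.
\]
Denote by $A_p$ the least common denominator of the coefficients of $p$, and by
$Q$ the largest divisor of $\den(A_p\eta)$ prime to $b$. Given $0<\theta\le1$,
there exist $c=c(b,p,\theta,Q)>0$ and $N_0=N_0(b,p,\theta,S)$ such that
\[
 |S\cap(N,N+W]|\ge cW
\]
whenever $N,W$ are integers with $N\ge N_0$ and $N^\theta\le W\le N$.
\end{theorem}

The proof gives, in addition, $c=c_0(b,p,\theta)/\log(2Q)$. From now on
$d=\deg p\ge0$.

\begin{corollary}[The question of Erd\H{o}s]\label{cor:erdos}
A set $S=\{a_1<a_2<\cdots\}$ as in Theorem~\ref{thm:main} has positive lower
density, that is, $a_j=O(j)$. In particular, $\sum_ja_j2^{-a_j}$ is irrational
for every increasing sequence in $\N$ with $a_j/j$ unbounded.
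\end{corollary}

\begin{proof}
For large $j$, the case $\theta=1$, $N=W=\lfloor a_j/2\rfloor$ yields
$j\ge c\lfloor a_j/2\rfloor$.
\end{proof}

\paragraph{Example.}
The progressions $S=k\N$, also considered in~\cite{Wang}, show that the order
$1/\log(2Q)$ cannot be improved. Indeed,
\[
 (1-z)^{d+1}\sum_{j\ge1}A_p\,p(kj)z^j\in\Z[z].
\]
Taking $z=b^{-k}$ shows that $\eta$ is rational and $Q\mid(b^k-1)^{d+1}$, so
the density $1/k$ is $O_{b,d}(1/\log(2Q))$.

\medskip
To normalize the series, put $w=\pm QA_p\,p\in\Z[x]$, with the sign that makes
the leading coefficient $\lambda$ of $w$ positive. Then
$\sum_{n\in S}w(n)b^{-n}=\pm QA_p\eta$ has denominator dividing a power of $b$.
Implied constants without subscripts depend only on $b$ and $w$.

\section{Carries and repeated words}

Let $e_n=\mathbf1_S(n)$, and let $u_\ell(n)=(e_{n+1},\ldots,e_{n+\ell})$ be the
word of length $\ell$ following $n$. A word is \emph{nonzero} if it contains a
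one. The carry and the unweighted tail at $n$ are
\[
 R_n=\sum_{j\ge1}e_{n+j}w(n+j)b^{-j},\qquad
 \alpha_n=\sum_{j\ge1}e_{n+j}b^{-j}\in[0,1].
\]
For every $\ell\ge1$,
\begin{equation}\label{eq:split}
 R_n=\sum_{j=1}^{\ell}e_{n+j}w(n+j)b^{-j}+b^{-\ell}R_{n+\ell},\qquad
 \alpha_n=\sum_{j=1}^{\ell}e_{n+j}b^{-j}+b^{-\ell}\alpha_{n+\ell}.
\end{equation}

Let $I$ be the set of integers in $(N,N+W]$, where $N^\theta\le W\le N$, and
put
\[
 s=d^2+1,\qquad L=\lfloor2s\log_bN\rfloor.
\]
Then $s\ge d(d+1)/2\ge d$, and $N^s=o(b^L)$ as $N\to\infty$. In all that
follows $N$ is sufficiently large, with a threshold independent of $W$. In
particular, $1\le L\le N^\theta/20$.

\begin{lemma}[Carries and separation]\label{lem:carries}
The following statements hold.
\begin{enumerate}
\item[(i)] If $n>N$, then $R_n$ is a positive integer and $R_n\ll n^d$.
\item[(ii)] If $N<n\le3N$, then $u_L(n)$ is nonzero, and so
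$\alpha_n\ge b^{-L}$.
\item[(iii)] If $m,n\in I$ and $|\alpha_m-\alpha_n|<b^{-4L}$, then
$u_{3L}(m)=u_{3L}(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$, the number
$R_n=\pm b^nQA_p\eta-\sum_{k\le n}e_kw(k)b^{n-k}$ is an integer. It is positive
because $S$ is infinite and $w$ is eventually positive. The upper bound follows
from $|w(n+j)|\ll n^dj^d$.

If the word in (ii) were zero, then~\eqref{eq:split} would give
$1\le R_n=b^{-L}R_{n+L}\ll N^db^{-L}=o(1)$.

For (iii), suppose that the words first differ at $j\le3L$, say $e_{n+j}=1$ and
$e_{m+j}=0$. By~\eqref{eq:split} and~(ii),
\[
 \alpha_n-\alpha_m=b^{-j}(1-\alpha_{m+j}+\alpha_{n+j})
 \ge b^{-j}\alpha_{n+j}\ge b^{-4L}.\qedhere
\]
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $1\le\ell\le5L$, and suppose that $u_\ell$ is constant on a set
$E\subseteq I$ with $|E|>d$. Then there is $r\in\Q$ such that
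\[
 \den(r)\le\lambda\left(\frac{(2d+2)W}{|E|}\right)^{s}\le b^L,\qquad
 |\alpha_n-r|<\tfrac12b^{L-\ell}\quad(n\in E).
\]
\end{lemma}

\begin{proof}
Put $H=(2d+2)W/|E|$. Then $1\le H\le2N$, so $\lambda H^s\le b^L$. The
increasing list of elements of $E$ contains
$\lfloor|E|/(d+1)\rfloor\ge W/H$ disjoint groups of $d+1$ consecutive terms,
and their diameters sum to at most $W$. Hence $E$ contains points
$x_0<\cdots<x_d$ with $x_d-x_0\le H$.

Let $(v_1,\ldots,v_\ell)$ be the common word, and define
\[
 \xi=\sum_{j=1}^{\ell}v_jb^{-j},\qquad
 F(x)=\sum_{j=1}^{\ell}v_jw(x+j)b^{-j},\qquad
 D_i=\prod_{k\ne i}(x_i-x_k),
\]
with empty products equal to $1$. The polynomial $F$ has degree at most $d$,
and its coefficient of $x^d$ is $\lambda\xi$. Lagrange interpolation gives the
first formula below, and we define $r$ by the second:
\[
 \xi=\frac1\lambda\sum_{i=0}^d\frac{F(x_i)}{D_i},\qquad
 r=\frac1\lambda\sum_{i=0}^d\frac{R_{x_i}}{D_i}.
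\]
The $R_{x_i}$ are integers, and each $D_i$ divides the positive integer
$\prod_{j<k}(x_k-x_j)\le H^s$. Thus $\den(r)\le\lambda H^s$.
By~\eqref{eq:split} and Lemma~\ref{lem:carries}(i), every $n\in E$ satisfies
$|R_n-F(n)|\ll N^db^{-\ell}$ and $|\alpha_n-\xi|\le b^{-\ell}$. As
$|\lambda D_i|\ge1$, it follows that $|\alpha_n-r|\ll N^db^{-\ell}$. This
suffices, since $N^d=o(b^L)$.
\end{proof}

\section{Counting the labels}

Set
\[
 C=(2d+2)\lambda b,\qquad \kappa=\frac{\theta}{10s}.
\]

\begin{proposition}[Labels]\label{prop:labels}
One can assign to each $n\in I$ a nonzero word $u_{\ell(n)}(n)$ with
$1\le\ell(n)\le5L$, called its label, so that each word of length $\ell$ is
the label of at most $CWb^{-\kappa\ell}$ positions.
\end{proposition}

\begin{proof}
Partition $I$ into classes according to the word $u_{5L}(n)$. If the class of
$n$ has at most $d$ elements, take $\ell(n)=5L$. This label is nonzero by
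Lemma~\ref{lem:carries}(ii). The labels assigned below will all be shorter, so
this one is used at most $d$ times. That is within the required bound, because
$b^{5\kappa L}\le N^\theta\le W$.

Apply Lemma~\ref{lem:interpolation} with $\ell=5L$ to each of the remaining
classes. For each fraction $r$ so obtained, let $E_r$ be the union of the
classes that receive it, and write $q=\den(r)$. Then
\begin{equation}\label{eq:close}
 |E_r|>d,\qquad q\le b^L,\qquad
 |\alpha_n-r|<\tfrac12b^{-4L}\quad(n\in E_r).
\end{equation}
By Lemma~\ref{lem:carries}(iii), $u_{3L}$ is constant on $E_r$. We may
therefore apply Lemma~\ref{lem:interpolation} to the whole of $E_r$, with
$\ell=3L$. The resulting fraction $r^*$ satisfies $|r-r^*|<b^{-2L}$. Both
denominators are at most $b^L$, so $r^*=r$, and the bound for $\den(r^*)$
becomes
\begin{equation}\label{eq:fibre}
 |E_r|\le(2d+2)W(\lambda/q)^{1/s}.
\end{equation}

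For $n\in E_r$, let $\ell=\ell(n)$ be the least integer with $b^\ell\ge2q^2$.
Then $1\le\ell\le2L+1\le4L$, so $|\alpha_n-r|<\frac12b^{-\ell}$.
Lemma~\ref{lem:carries}(ii) and~\eqref{eq:close} show that $r>0$. Hence
$r\ge1/q\ge2b^{-\ell}$ and $\alpha_n>b^{-\ell}$, and the label is nonzero
by~\eqref{eq:split}.

Suppose that $m\in E_{r'}$ has the same label, and write $q'=\den(r')$. Then
$b^\ell\ge2\max(q,q')^2$, while $|\alpha_m-\alpha_n|\le b^{-\ell}$
by~\eqref{eq:split}. Thus
\[
 |r-r'|<2b^{-\ell}\le\frac1{qq'},
\]
which forces $r'=r$. So every position with this label lies in $E_r$. Finally,
the minimality of $\ell$ gives $b^\ell<2bq^2\le(bq)^2$, and~\eqref{eq:fibre}
yields
\[
 |E_r|\le(2d+2)W(\lambda b)^{1/s}b^{-\ell/(2s)}\le CWb^{-\kappa\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\varepsilon<1$ small enough that
\begin{equation}\label{eq:epsilon}
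 (1+\varepsilon)\varepsilon^{-\varepsilon}\le b^{\kappa/2},\qquad
 C\sum_{\ell>1/\varepsilon}b^{-\kappa\ell/2}\le\frac14.
\end{equation}
Call a word of length $\ell$ \emph{light} if it has fewer than
$\varepsilon\ell$ ones. The number of such words is
\[
 \sum_{k<\varepsilon\ell}\binom{\ell}{k}
 \le\sum_{k=0}^{\ell}\binom{\ell}{k}\varepsilon^{k-\varepsilon\ell}
 =\bigl((1+\varepsilon)\varepsilon^{-\varepsilon}\bigr)^\ell
 \le b^{\kappa\ell/2}.
\]
A nonzero light word has length greater than $1/\varepsilon$. By
Proposition~\ref{prop:labels} and~\eqref{eq:epsilon}, at most $W/4$ positions
therefore have a light label. Remove these from $I$, together with the last
$5L\le W/4$ positions. The set $G$ that remains has at least $W/2$ elements.

Let $n_1=\min G$, and let $n_{i+1}$ be the least element of $G$ that is at
least $n_i+\ell(n_i)$, for as long as one exists. The intervals
$[n_i,n_i+\ell(n_i))$ cover $G$, so $\sum_i\ell(n_i)\ge W/2$. The intervals
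$(n_i,n_i+\ell(n_i)]$ are disjoint and lie in $(N,N+W]$. Since the label of
$n_i$ is not light, the $i$th of them contains at least $\varepsilon\ell(n_i)$
elements of $S$. Hence
\[
 |S\cap(N,N+W]|\ge\varepsilon\sum_i\ell(n_i)\ge\frac{\varepsilon}{2}W.
\]

It remains to read off the dependence of $c=\varepsilon/2$. The first condition
in~\eqref{eq:epsilon} holds for all $\varepsilon$ below a bound depending on
$b,d,\theta$. The second holds as soon as
\[
 \frac1\varepsilon\ge\frac2\kappa\log_b\frac{4C}{1-b^{-\kappa/2}}.
\]
Since $C/Q$ depends only on $b$ and $p$, we may take
$c=c_0(b,p,\theta)/\log(2Q)$.
\end{proof}

\section*{Disclosure of AI authorship}

This paper was written by an AI system. The Lean formalization reported
in~\cite{Wang} concerns the original argument; the present proof has not been
machine-checked.

\end{document}
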